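\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Calabi--Yau rigidity of the algebraic torus\\ and a sharp Betti number bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
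\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\maketitle

\begin{abstract}
A complete K\"ahler $n$-fold with nonnegative Ricci curvature and a K\"ahler potential bounded below is shown to have first Betti number at most $n$, with equality only for a flat $(\C^*)^n$. In particular, every complete Calabi--Yau metric on $(\C^*)^n$ with such a potential is flat. No symmetry, curvature decay or volume growth is assumed.
\end{abstract}

\section{Introduction}

The uniqueness problem for complete Calabi--Yau metrics takes the following form on the algebraic torus.

\begin{quest}\label{question}
Is a complete Ricci-flat K\"ahler metric on $(\C^*)^n$ necessarily flat?
\end{quest}

If the potential is invariant under the compact torus and the volume form is the standard one, the equation becomes $\det D^2u=1$ on $\R^n$. The answer is then yes, by the J\"orgens--Calabi--Pogorelov theorem \cite{Calabi,Pogorelov}. It is also yes for solutions uniformly equivalent to a flat metric \cite{RS}. On the other hand, the same question on $\C^n$ has a negative answer for all $n\geq2$. The Taub--NUT metric is a counterexample with a nonnegative potential \cite{LeBrun}, and for $n\geq3$ there are counterexamples of maximal volume growth \cite{Li,CR,Sz}. The metrics of Tian--Yau \cite{TY} and Collins--Li \cite{CL} show that complete Calabi--Yau manifolds may collapse at infinity in intricate ways, and the latter have infinite fundamental group.

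A positive answer must therefore use the topology of $(\C^*)^n$. This leads to the extension of Bochner's theorem to open manifolds. An open Riemannian $m$-manifold with $\Ric\geq0$ has $b_1\leq m-1$ by Anderson \cite{Anderson}, and equality forces flatness by Ye \cite{Ye}. Further rigidity theorems are due to Pan--Ye \cite{PanYe} and Cucinotta--Magnabosco--Semola \cite{CMS}. However, $(\C^*)^n$ only has $b_1=m/2$, and for $n\geq3$ its underlying smooth manifold carries complete metrics of positive Ricci curvature \cite{BB}. Riemannian arguments alone cannot decide Question \ref{question}.

This paper shows that a K\"ahler potential lowers the threshold for rigidity from $m-1$ to $m/2$. Let $(M,\omega)$ be a connected complete K\"ahler manifold of complex dimension $n$, and fix $p\in M$. We assume that there are a smooth function $\varphi$ and a constant $A$ with
\begin{equation}\label{hyp}
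\ddbar\varphi\geq\omega,\qquad 0\leq\varphi\leq A\big(1+d(p,\cdot)^2\big).
\end{equation}
When $\Ric\geq0$, this is automatic if $\omega$ has a global potential that is bounded below (Lemma \ref{potential}). The condition persists when $\omega$ is replaced by a uniformly equivalent metric, so $\omega$ need not be exact.

If $\Ric\geq0$, finitely generated subgroups of $\pi_1(M)$ are virtually nilpotent \cite{Milnor,Gromov}. We write $\rk\pi_1(M)$ for the supremum of their Hirsch lengths. It is at least $b_1(M)=\dim H_1(M;\Q)$. Our main result is

\begin{thm}\label{main}
Let $(M,\omega)$ be a complete K\"ahler $n$-fold with $\Ric\geq0$ satisfying \eqref{hyp}. Then
\[
b_1(M)\leq\rk\pi_1(M)\leq n.
\]
If $\rk\pi_1(M)=n$, then a finite cover of $M$ is holomorphically isometric to $(\C^*)^n$ with a flat metric
\begin{equation}\label{flat}
i\sum_{j,k} a_{j\bar k}\,\frac{dz_j}{z_j}\wedge\frac{d\bar z_k}{\bar z_k},\qquad (a_{j\bar k})\text{ constant}.
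\end{equation}
If $b_1(M)=n$, then this holds for $M$ itself.
\end{thm}

\begin{cor}\label{torus}
Let $\omega=\ddbar\varphi$ be a complete K\"ahler metric on $(\C^*)^n$, with $\varphi$ bounded below and $\Ric\geq0$. Then $\omega$ is the pullback of a metric \eqref{flat} by a holomorphic automorphism.
\end{cor}

Section \ref{analysis} contains the analytic work. It constructs holomorphic functions on the asymptotic cones of the universal cover, and deduces that the limit orbit of $\pi_1(M)$ has at most half the dimension of the cone. Section \ref{application} derives Theorem \ref{main}. The use of limit orbits, and the passage from non-collapsing to flatness, follow the strategy of Pan--Ye \cite{PanYe}. The new point is the factor of two in Theorem \ref{dimension}.

\begin{rmk}
Corollary \ref{torus} answers Question \ref{question} for all metrics with a potential bounded below, a class in which the analogous statement on $\C^n$ is false. We do not answer the question for metrics that fail \eqref{hyp}.
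\end{rmk}

\section{The approximation problem}\label{analysis}

\subsection{Motivation: totally real sets in a collapsed limit}

On a complex manifold, the zero set of a nonnegative strictly plurisubharmonic function is totally real \cite{HarveyWells}. Its dimension is therefore at most half that of the manifold. If we lift $\varphi$ to the universal cover and blow down, then $\varphi$ vanishes on the limit orbit of $\pi_1(M)$. This suggests the bound in Theorem \ref{main}, but there are three obstacles:
\begin{itemize}
\item The limit may be collapsed, so it has no complex structure, and it may have odd dimension.
\item The orbit may lie entirely in the singular set.
\item There is no curvature bound, and hence no control on local holomorphic charts.
\end{itemize}

We use instead a global property of totally real sets: continuous functions on them can be approximated by holomorphic functions \cite{HW}. This property makes sense in the limit. The approximating functions come from a weighted minimization problem, whose estimates are insensitive to collapse.

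\subsection{A weighted minimization problem}

The following is a Ricci curvature version of Berndtsson's proof of approximation on totally real sets \cite{Berndtsson}, with a decay estimate in the style of Delin \cite{Delin}. The letter $C$ denotes constants depending only on $n$.

\begin{prop}\label{approx}
Let $(N,\omega)$ be a complete K\"ahler $n$-fold with $\Ric\geq0$, and let $\varphi\geq0$ be smooth with $\ddbar\varphi\geq\omega$. Let $y$ be a real, compactly supported, $L$-Lipschitz function, and let $k>0$. Then there is a holomorphic function $f$ on $N$ such that for every $z\in N$,
\begin{equation}\label{pointwise}
|f(z)-y(z)|\leq CLk^{-1/2}\exp\Big(\frac k2\sup_{B(z,k^{-1/2})}\varphi\Big).
\end{equation}
\end{prop}

\begin{proof}
All $L^2$ norms and adjoints are taken with respect to $e^{-k\varphi}d\vol$. For $(0,1)$-forms in the domains of both $\dbar$ and $\dbar^*$, put $Q(\alpha)=\norm{\dbar\alpha}^2+\norm{\dbar^*\alpha}^2$. The Bochner--Kodaira inequality \cite[Ch.~VII, VIII]{Demailly} has curvature term $\Ric+k\,\ddbar\varphi\geq k\omega$. By completeness it holds on the whole domain of $Q$, so
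\begin{equation}\label{gap}
Q(\alpha)\geq k\norm{\alpha}^2.
\end{equation}
Let $\beta=\dbar y$. By \eqref{gap}, the functional $Q(\alpha)-2\re\langle\beta,\alpha\rangle$ has a unique minimizer $\alpha$, and
\begin{equation}\label{EL}
\langle\dbar\alpha,\dbar\eta\rangle+\langle\dbar^*\alpha,\dbar^*\eta\rangle=\langle\beta,\eta\rangle
\end{equation}
for all $\eta$ in the domain of $Q$.

Take for $\eta$ the component of $\alpha$ orthogonal to $\ker\dbar$. It lies in $\ker\dbar^*$, it is orthogonal to $\beta$, and $\dbar\eta=\dbar\alpha$. Hence $\dbar\alpha=0$. Now \eqref{EL} says that $u=\dbar^*\alpha$ solves $\dbar u=\beta$. So $f=y-u$ is holomorphic.

We next localize the estimate for $u$. Let $\psi$ be a bounded real Lipschitz function with $|\nabla\psi|\leq\sqrt k/8$. Put $a=e^\psi\alpha$ and $v=e^\psi u$. Then
\[
\dbar a=\dbar\psi\wedge a,\qquad\dbar^*a=v-\iota_\psi a,
\]
where $\iota_\psi$ is the pointwise adjoint of $\dbar\psi\wedge\cdot\,$. Both $\dbar\psi\wedge a$ and $\iota_\psi a$ are bounded pointwise by $\sqrt k\,|a|/8$. Applying \eqref{gap} to $a$ gives $\sqrt k\norm a\leq\norm v+\frac14\sqrt k\norm a$, that is,
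\[
\sqrt k\norm a\leq\tfrac43\norm v.
\]
Testing \eqref{EL} with $\eta=e^{2\psi}\alpha$ gives
\[
\norm v^2=2\langle v,\iota_\psi a\rangle+\langle e^\psi\beta,a\rangle\leq\tfrac13\norm v^2+\tfrac43k^{-1/2}\norm{e^\psi\beta}\norm v.
\]
Therefore
\begin{equation}\label{agmon}
\norm{e^\psi u}\leq2k^{-1/2}\norm{e^\psi\beta}.
\end{equation}

Fix $z\in N$ and write $B=B(z,k^{-1/2})$. Choose $\psi=-\min\{T,\sqrt k\,d(z,\cdot)/8\}$, with $T$ so large that the truncation has no effect on $B$ or on the support of $\beta$. Since $\varphi\geq0$, the Bishop--Gromov inequality gives
\[
\norm{e^\psi\beta}^2\leq L^2\int_Ne^{-\sqrt k\,d(z,\cdot)/4}\,d\vol\leq CL^2\vol(B).
\]
Together with \eqref{agmon}, this yields
\[
\frac1{\vol(B)}\int_B|u|^2\,d\vol\leq CL^2k^{-1}\exp\big(k\sup_B\varphi\big).
\]
On $B$ we have $|f-y(z)|\leq|u|+Lk^{-1/2}$. The function $|f-y(z)|^2$ is subharmonic, so the mean value inequality for $\Ric\geq0$ \cite{LiSchoen} gives \eqref{pointwise}.
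\end{proof}

\subsection{Asymptotic cones}\label{cones}

From now on $M$ is as in Theorem \ref{main}. Let $N$ be its universal cover, $\Gamma=\pi_1(M)$ the deck group, and $o\in N$ a lift of $p$. The lift of $\varphi$ satisfies
\begin{equation}\label{lift}
0\leq\varphi\leq A\big(1+d(\cdot,\Gamma o)^2\big).
\end{equation}
Given $r_i\to\infty$, put $N_i=(N,r_i^{-2}\omega)$, with the volume normalized so that the unit ball about $o$ has measure one. After passing to a subsequence, we have measured and equivariant Gromov--Hausdorff convergence \cite{CC1,FY}
\[
(N_i,o,\Gamma)\longrightarrow(Y,\nu,o,G).
\]
Here $G$ is a closed group of isometries of $Y$ preserving $\nu$. We will use the following known facts.

\begin{enumerate}
\item[(F1)] The isometry group of $Y$ is a Lie group \cite{CN}. It acts properly. So the orbit of a closed subgroup is a closed subset of $Y$, homeomorphic to the corresponding homogeneous manifold.

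\item[(F2)] The measure $\nu$ is doubling, and there is an integer $\kappa\leq2n$, the \emph{essential dimension}, with the following property \cite{CC3,CN}. Up to a null set, $Y$ is a countable union of bounded Borel sets $E$. Each $E$ has a compactly supported Lipschitz map $u:Y\to\R^\kappa$ that is bi-Lipschitz on $E$, and $\nu|_E$ is comparable to $\kappa$-dimensional Hausdorff measure.

\item[(F3)] For every Lipschitz function $f$ and almost every $x\in E$, there is a unique linear form $df(x)$ on $\R^\kappa$ such that
\[
f(z)-f(x)=df(x)\big(u(z)-u(x)\big)+o(d(z,x))\qquad(z\to x,\ z\in Y).
\]
The pointwise Lipschitz constant $|df|$ comes from an inner product on these forms, and $\int(f^2+|df|^2)\,d\nu$ defines a Hilbert space $H^{1,2}$ \cite{Cheeger,CC3}.

\item[(F4)] Locally uniformly bounded harmonic functions on $N_i$, or on $Y$, are locally equi-Lipschitz, and their locally uniform limits are harmonic on $Y$ \cite{CY,Ding,AH}.

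\item[(F5)] If $Y$ has Hausdorff dimension $2n$, then $N$ has Euclidean volume growth \cite{CC1}. In that case $Y$ is a metric cone with vertex $o$, and $\nu$ is a multiple of Hausdorff measure \cite{CC0,CC1}. One can write $Y=\R^l\times Y'$ and $o=(0,o')$, where $Y'$ is a cone containing no line. Every isometry of $Y$ preserves $\R^l\times\{o'\}$ (see \cite[Section 2]{PanYe}). If $l=2n$, then $N$ is flat \cite{Colding}.
\end{enumerate}

\subsection{Holomorphic functions on the cone}

\begin{Def}
Let $\cO$ be the set of functions on $Y$ that are locally uniform limits of holomorphic functions $f_i$ on $N_i$.
\end{Def}

The set $\cO$ is a complex algebra of locally Lipschitz harmonic functions, by (F4). It is closed under locally uniform limits, by a diagonal argument. It is invariant under $G$, because $\Gamma$ acts holomorphically.

The only consequence of the Cauchy--Riemann equations that we need is the following.

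\begin{lem}\label{CR}
If $F$ is locally Lipschitz on $Y$, and $F$ and $F^2$ are both harmonic, then $|d\re F|=|d\im F|$ almost everywhere. In particular this holds for every $F\in\cO$.
\end{lem}

\begin{proof}
Write $F=a+ib$. The functions $a$, $b$ and $a^2-b^2$ are harmonic. So for every compactly supported Lipschitz function $\eta$,
\[
0=\int\langle d(a^2-b^2),d\eta\rangle\,d\nu=-2\int\eta\,\big(|da|^2-|db|^2\big)\,d\nu.\qedhere
\]
\end{proof}

\begin{prop}\label{dense}
After passing to a further subsequence, every compactly supported continuous function on the orbit $Go$ is a uniform limit, on $Go$, of elements of $\cO$.
\end{prop}

\begin{proof}
Choose a countable family of real, compactly supported Lipschitz functions $y$ on $Y$ that is uniformly dense among the real functions in $C_c(Y)$. Each $y$ is a limit of compactly supported functions $y_i$ on $N_i$ that are uniformly bounded and have a common Lipschitz constant $L$. These are obtained by extension from finite nets, followed by a cutoff.

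Fix a positive integer $k$. Apply Proposition \ref{approx} on $N_i$ to $y_i$, with the function $\varphi_i=r_i^{-2}\varphi$, and call the result $f_i$. In the metric $d_i$ of $N_i$, the bound \eqref{lift} reads
\[
\varphi_i\leq A\big(r_i^{-2}+d_i(\cdot,\Gamma o)^2\big).
\]
By \eqref{pointwise}, the $f_i$ are uniformly bounded on each ball about $o$. Moreover, once $r_i^2\geq k$,
\[
|f_i-y_i|\leq Ce^{A}Lk^{-1/2}\qquad\text{on }\Gamma o.
\]
By (F4) and a diagonal argument over the pairs $(y,k)$, we may assume that all these sequences converge. The limit $F\in\cO$ satisfies $|F-y|\leq Ce^ALk^{-1/2}$ on $Go$. Letting $k\to\infty$ approximates $y$. Since $Go$ is closed, every function in $C_c(Go)$ extends to one in $C_c(Y)$, and the result follows.
\end{proof}

We fix this subsequence from now on.

\subsection{Derivatives along orbits}

Let $\mathfrak g$ be the Lie algebra of $G$. For $X\in\mathfrak g$, write
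\[
XF(x)=\frac{d}{dt}\Big|_{t=0}F(\exp(tX)x)
\]
whenever the derivative exists. For $\rho\in C_c^\infty(G)$ and continuous $F$, define the G\aa rding smoothing
\[
F_\rho(x)=\int_G\rho(g)F(g^{-1}x)\,dg,
\]
where $dg$ is a left Haar measure. Then
\begin{equation}\label{garding}
F_\rho(\exp(tX)x)=\int_G\rho(\exp(tX)g)\,F(g^{-1}x)\,dg.
\end{equation}
So $XF_\rho$ exists everywhere and is continuous. If $F\in\cO$, then $F_\rho\in\cO$, since it is a locally uniform limit of Riemann sums.

Let $s=\dim Go$. Choose $X_1,\dots,X_s\in\mathfrak g$ that induce a basis of the tangent space of the manifold $Go$ at $o$.

\begin{lem}\label{frame}
There are $F_1,\dots,F_s\in\cO$ such that the functions $X_aF_b$ exist and are continuous on $Y$, and the complex matrix $(X_aF_b)$ is invertible at $o$.
\end{lem}

\begin{proof}
It suffices to show that the vectors $(X_1F_\rho(o),\dots,X_sF_\rho(o))$ span $\C^s$, as $F$ ranges over $\cO$ and $\rho$ over $C_c^\infty(G)$. Suppose that $c\in\C^s$ satisfies
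\[
\sum_ac_a\,X_aF_\rho(o)=0\qquad\text{for all such $F$ and $\rho$}.
\]
By \eqref{garding}, for fixed $\rho$ the left side is the integral of $F$ against a compactly supported complex measure on $Go$. By Proposition \ref{dense}, the identity therefore holds with $F$ replaced by any smooth, compactly supported real function $f$ on the manifold $Go$. As $\rho$ runs through an approximate identity, $f_\rho\to f$ in $C^1$ near $o$. Hence $\sum_a c_aX_af(o)=0$ for all such $f$, and so $c=0$.
\end{proof}

The orbit through $o$ need not contain any rectifiable curve. So Lemma \ref{frame} does not yet say anything about gradients. The next lemma shows that generic orbits behave better.

\begin{lem}\label{speed}
For almost every $x\in Y$, and every $X\in\mathfrak g$, we have $d(\exp(tX)x,x)=O(|t|)$ as $t\to0$.
\end{lem}

\begin{proof}
Let $(E,u)$ be a chart as in (F2), and let $x$ be a density point of $E$. Since $\nu$ is doubling, every $z$ near $x$ lies within distance $o(d(z,x))$ of $E$. As $u$ is Lipschitz on $Y$ and bi-Lipschitz on $E$, there is $c>0$ such that
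\begin{equation}\label{lower}
|u(z)-u(x)|\geq c\,d(z,x)\qquad\text{for all $z\in Y$ near $x$}.
\end{equation}

The group $G$ acts on $H^{1,2}$ by unitary operators. As $g\to1$, the components of $u\circ g^{-1}$ converge to those of $u$ in $L^2$, and their $H^{1,2}$ norms are constant. They therefore converge weakly, and then strongly, in $H^{1,2}$. It follows that $u_{\rho_j}\to u$ in $H^{1,2}$ for an approximate identity $\rho_j$. Along a subsequence, the differentials converge almost everywhere.

The maps $u_{\rho_j}$ are Lipschitz. So for almost every $x\in E$ there is $j$ such that $v=u_{\rho_j}$ satisfies
\[
v(z)-v(x)=P\big(u(z)-u(x)\big)+o(d(z,x))
\]
with an invertible matrix $P$. By \eqref{lower}, we have $|v(z)-v(x)|\geq c'd(z,x)$ near $x$ for some $c'>0$. On the other hand, \eqref{garding} gives $|v(\exp(tX)x)-v(x)|=O(|t|)$. Take $z=\exp(tX)x$.
\end{proof}

\subsection{Structure theorems for the cone}

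Let $F_1,\dots,F_s$ be as in Lemma \ref{frame}. For $c\in\C^s$, write $F_c=\sum_b c_bF_b$.

\begin{thm}\label{dimension}
The essential dimension of $Y$ satisfies $\kappa\geq2\dim Go$. In particular $\dim Go\leq n$.
\end{thm}

\begin{proof}
The matrix $(X_aF_b)$ is invertible on an open neighbourhood $U$ of $o$, and $\nu(U)>0$. Choose $x\in U$ such that:
\begin{itemize}
\item the real and imaginary parts of all the $F_b$ are differentiable at $x$, in the sense of (F3);
\item the conclusion of Lemma \ref{speed} holds at $x$;
\item $|d\re F_c|(x)=|d\im F_c|(x)$ for every $c\in\C^s$.
\end{itemize}
Almost every point of $U$ qualifies. For the last condition, apply Lemma \ref{CR} to a countable dense set of $c$ and use continuity in $c$.

Suppose that $d\re F_c(x)=0$. Then $d\im F_c(x)=0$ as well, so $F_c(z)-F_c(x)=o(d(z,x))$. By Lemma \ref{speed}, $X_aF_c(x)=0$ for every $a$. Since $x\in U$, this forces $c=0$.

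Thus $c\mapsto d\re F_c(x)$ is an injective real linear map from $\C^s$ to a space of real dimension $\kappa$.
\end{proof}

\begin{thm}\label{rigid}
If $\dim Go=n$, then $N$ is holomorphically isometric to $\C^n$.
\end{thm}

\begin{proof}
Theorem \ref{dimension} gives $\kappa=2n$. By (F2), $Y$ then has Hausdorff dimension $2n$. So $Y=\R^l\times Y'$ is a metric cone as in (F5), and we must show that $l\geq2n$.

Let $\delta_\lambda$ be the dilation of $Y$ about $o$. The functions
\[
\lambda^{-1}\big(F_b\circ\delta_\lambda-F_b(o)\big)
\]
are harmonic and have harmonic squares. On any fixed ball and for small $\lambda$, their Lipschitz constants are at most that of $F_b$ on $B(o,1)$. Along a sequence $\lambda_j\to0$ they converge to globally Lipschitz functions $F_b^0$ that vanish at $o$. Put $F_c^0=\sum_b c_bF_b^0$. The same reasoning applies to $F_c$, so $F_c^0$ and $(F_c^0)^2$ are harmonic by (F4).

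We claim that $F_c^0$ is a real linear function of the $\R^l$ coordinate. Expand it in eigenfunctions of the cross-section of $Y$. The bound $|F_c^0|\leq\mathrm{const}\cdot d(o,\cdot)$ holds both near $o$ and at infinity, so only the terms of degree one survive. These correspond to the eigenvalue $2n-1$. The cross-section is an $\mathrm{RCD}^*(2n-2,2n-1)$ space \cite{Ketterer1}. By Obata's theorem for such spaces \cite{Ketterer2}, a nonzero real eigenfunction with this eigenvalue exhibits the cross-section as a spherical suspension, and is a multiple of the cosine of the distance to a pole. (For $n=1$ the cross-section is a circle, and this is elementary.) Its homogeneous extension is thus a multiple of the coordinate on an isometric factor $\R$ of $Y$. Since $Y'$ contains no line, the claim follows.

The group $G$ acts on $\R^l\times\{o'\}$ by Euclidean motions. Hence
\[
\exp(tX_a)o=\big(tw_a+O(t^2),\,o'\big)\qquad\text{for some }w_a\in\R^l.
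\]
Taking $t=\lambda_j$ and using the uniform Lipschitz bound, we get
\begin{equation}\label{velocity}
F_c^0(w_a,o')=X_aF_c(o).
\end{equation}

Suppose that $\re F_c^0=0$. By Lemma \ref{CR}, the linear function $\im F_c^0$ vanishes too. Then \eqref{velocity} and Lemma \ref{frame} give $c=0$. So $c\mapsto\re F_c^0$ is an injective real linear map from $\C^n$ to the dual of $\R^l$, and $l\geq2n$.

By (F5), $N$ is flat. Being complete, simply connected and K\"ahler, it is $\C^n$.
\end{proof}

\subsection{Some examples}

\begin{eg}
The metrics \eqref{flat} satisfy \eqref{hyp}, with $\varphi$ a multiple of $\sum_j(\log|z_j|)^2$. So the bound in Theorem \ref{main} is attained in every dimension.
\end{eg}

\begin{eg}
Flatness fails for rank $n-1$. Let $\Sigma$ be $\C$ with the cigar metric, which has positive curvature and an increasing radial potential. Then $(\C^*)^{n-1}\times\Sigma$ is not flat, has $\Ric\geq0$, satisfies \eqref{hyp}, and has $b_1=n-1$. For $n\geq2$, the product of $(\C^*)^{n-2}$ with Taub--NUT is a non-flat Ricci-flat example with $b_1=n-2$.
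\end{eg}

\begin{eg}
For $n\geq2$, neither the bound nor the rigidity survives if \eqref{hyp} is simply deleted. The quotient of $\C^n$ by a lattice of rank $2n-1$ has $b_1=2n-1$. If $E$ is a flat elliptic curve, then $E\times(\C^*)^{n-2}\times\Sigma$ has $\Ric\geq0$ and $b_1=n$, and is not flat.
\end{eg}

\begin{eg}
The automorphism in Corollary \ref{torus} cannot be omitted, even if the volume form is prescribed. The map $(z,w)\mapsto(ze^{zw},we^{-zw})$ preserves $d\log z\wedge d\log w$. It pulls the standard metric back to one that is not invariant under the standard compact torus.
\end{eg}

\subsection{Open questions}

\begin{enumerate}
\item Every K\"ahler metric on a Stein manifold admits a function $\varphi\geq0$ with $\ddbar\varphi\geq\omega$. Only the growth bound in \eqref{hyp} is then at issue. Does Theorem \ref{main} hold for all complete Stein manifolds with $\Ric\geq0$? This would settle Question \ref{question} in full.

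\item Suppose that $M$ is Ricci-flat, satisfies \eqref{hyp}, and has $b_1=n-1$. Is $M$ flat?

\item Wei \cite{Wei} realized all finitely generated torsion-free nilpotent groups as fundamental groups of complete manifolds with $\Ric>0$. Can a non-abelian one occur for a K\"ahler metric? Under \eqref{hyp}, Theorem \ref{main} excludes this for $n\leq3$.
\end{enumerate}

\section{Application to the fundamental group}\label{application}

\subsection{The dimension of the limit orbit}

The next lemma is due to Pan--Ye \cite[Lemma 3.1]{PanYe} for free abelian groups. Their argument adapts to the general case as follows.

\begin{lem}\label{orbit}
For every asymptotic cone as in Section \ref{cones}, $\dim Go\geq\rk\pi_1(M)$.
\end{lem}

\begin{proof}
Suppose that $\Gamma$ has a finitely generated subgroup of Hirsch length $h$. That subgroup is virtually nilpotent, so there is a chain
\[
1=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_h\subset\Gamma
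\]
with $\Gamma_{j-1}$ normal in $\Gamma_j$ and $\Gamma_j/\Gamma_{j-1}\cong\Z$. Pass to a subsequence along which each $\Gamma_j$ converges to a closed subgroup $G_j\subset G$. It suffices to prove that $\dim G_jo>\dim G_{j-1}o$ for each $j$.

If this fails for some $j$, then $G_{j-1}o$ is open in $G_jo$ by (F1). So there is $\delta>0$ such that every point of $G_jo$ within distance $\delta$ of $o$ lies in $G_{j-1}o$.

Let $\gamma\in\Gamma_j$ generate $\Gamma_j/\Gamma_{j-1}$, and put $D(m)=d(\gamma^mo,\Gamma_{j-1}o)$, measured in $N$. Then $D(0)=0$ and $D(m+1)\leq D(m)+d(o,\gamma o)$. Also $D(m)\to\infty$, because the cosets $\Gamma_{j-1}\gamma^m$ are distinct and $\Gamma$ acts properly.

Let $m_i$ be the first positive integer with $D(m_i)\geq\delta r_i$. Then $D(m_i)/r_i\to\delta$. Choose $g_i\in\Gamma_{j-1}\gamma^{m_i}$ with
\[
d(g_io,o)=d(g_io,\Gamma_{j-1}o)=D(m_i).
\]
A subsequential limit $g\in G_j$ satisfies $d(go,o)=d(go,G_{j-1}o)=\delta$. This contradicts the choice of $\delta$.
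\end{proof}

\subsection{Rigidity of the torus}

\begin{proof}[Proof of Theorem \ref{main}]
Elements of $\Gamma$ that are independent in $H_1(M;\Q)$ generate a subgroup whose Hirsch length is at least their number. So $b_1(M)\leq\rk\pi_1(M)$. Lemma \ref{orbit} and Theorem \ref{dimension} give
\[
\rk\pi_1(M)\leq\dim Go\leq n.
\]

Suppose that the rank equals $n$. Then $N=\C^n$ by Theorem \ref{rigid}, and $\Gamma$ acts by complex affine isometries. We use the structure theory of complete flat manifolds \cite[Ch.~3]{Wolf}. The group $\Gamma$ preserves a real affine subspace $W$ and acts on it cocompactly. The manifold $M$ deformation retracts onto $W/\Gamma$, and a subgroup $\Lambda\subset\Gamma$ of finite index acts on $W$ as a lattice of translations. In particular $\dim W=n$.

The function $\varphi$ is bounded on $W$. A bounded subharmonic function on $\C$ is constant, whereas $\ddbar\varphi>0$. So $W$ contains no complex line, and its direction space $W_0$ satisfies $\C^n=W_0\oplus iW_0$.

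The linear part of an element of $\Lambda$ is complex linear and fixes $W_0$ pointwise. It is therefore the identity. Thus $\Lambda$ is a lattice in $W_0$, acting on $\C^n$ by translations. A complex linear change of coordinates takes it to $(2\pi i\Z)^n$. The exponential map then identifies $\C^n/\Lambda$ with $(\C^*)^n$, and the metric with one of the form \eqref{flat}.

Finally, if $b_1(M)=n$, then $W/\Gamma$ is a closed flat $n$-manifold with first Betti number $n$. It is a torus by Bochner's theorem, so we may take $\Lambda=\Gamma$.
\end{proof}

It remains to check that potentials bounded below are covered by \eqref{hyp}.

\begin{lem}\label{potential}
Let $\omega=\ddbar\varphi$ be complete, with $\Ric\geq0$ and $\varphi$ bounded below. Then \eqref{hyp} holds after adding a constant to $\varphi$.
\end{lem}

\begin{proof}
Assume that $\varphi\geq0$. The Riemannian Laplacian of $\varphi$ equals $2n$. So for any $R>0$, the function
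\[
\Phi(x,t)=\varphi(x)-nt^2+4nR^2
\]
is harmonic on $M\times\R$, which has $\Ric\geq0$. It is positive on the open ball of radius $2R$ about $(p,0)$. The Harnack inequality of Cheng--Yau \cite{CY} gives
\[
\sup_{B(p,R)}\varphi\leq C\,\Phi(p,0)=C\big(\varphi(p)+4nR^2\big).\qedhere
\]
\end{proof}

Since $b_1((\C^*)^n)=n$, Corollary \ref{torus} follows from Lemma \ref{potential} and Theorem \ref{main}. It contains the following periodic Liouville theorem for the complex Monge--Amp\`ere equation.

\begin{cor}
Let $u$ be a smooth plurisubharmonic solution of $\det(u_{j\bar k})=1$ on $\C^n$ that is bounded below and invariant under translation by $(2\pi i\Z)^n$. If the metric $\ddbar u$ is complete, then it is flat.
\end{cor}

\begin{proof}
The function $u$ descends to $(\C^*)^n$, where it is the potential of a complete Ricci-flat K\"ahler metric. Apply Corollary \ref{torus}.
\end{proof}

\end{document}
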